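\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}[cor]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\spn}{span}
\newcommand{\Diff}{\mathrm{Diff}^3_{\mathrm{vol}}(S^n)}

\begin{document}

\title[Random exponents and mean entropy on spheres]{Random exponents and mean entropy for diffeomorphisms of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

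\begin{abstract}
We prove that every $C^3$ volume preserving diffeomorphism of $S^n$, $n\geq 3$, other than an isometry, acquires positive topological entropy when composed with any member of a nonempty open set of orthogonal transformations. Hence an orthogonally invariant measure on these diffeomorphisms has positive mean topological entropy exactly when its random Lyapunov exponent is positive. This settles, for topological entropy and $n\geq3$, the question of whether orthogonally invariant families are rich. The proof finds a fixed point with a nondegenerate triple eigenvalue, by a maximum principle which uses the curvature of the sphere.
\end{abstract}

\maketitle

\section{Introduction and main result}

In this paper we ask whether an orthogonally invariant family of diffeomorphisms must contain maps of positive entropy. Let $\Diff$ be the group of $C^3$ volume preserving diffeomorphisms of the round sphere. A probability measure $\mu$ on it is \emph{orthogonally invariant} if it is preserved by $f\mapsto Uf$ for all $U\in\OO_{n+1}(\R)$. If moreover $\log\|Df\|_\infty$ is integrable, then for $f_1,f_2,\dots$ independent with law $\mu$ the limit
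$$
r_1(\mu)=\lim_m\frac1m\log\|D(f_m\cdots f_1)(x)\|
$$
exists almost surely and is a constant, the \emph{random exponent} of $\mu$. We write $r_1(f)$ when $\mu$ is the Haar measure $dU$ on the coset $\OO_{n+1}(\R)f$.

For matrices, growth of random products forces growth of the powers of individual elements. Dedieu and Shub \cite{DS} proved this over $\C$. The real case is due to Armentano, Chinta, Sahi and Shub.

\begin{thm*}[Theorem 1, \cite{ACSS}]
Let $\mu$ be an orthogonally invariant probability measure on $\GL_n(\R)$ with $\log^+\|A^{\pm1}\|$ integrable, and with random exponents $r_1\geq\dots\geq r_n$. With eigenvalues ordered by decreasing modulus,
$$
\int\Big(\sum_{i\leq k}\log|\lambda_i(A)|\Big)^+d\mu(A)\geq c_n\Big(\sum_{i\leq k}r_i\Big)^+\qquad(1\leq k\leq n),
$$
where $c_n>0$ depends only on $n$.
\end{thm*}

The problem behind these results, raised in \cite{BPSW,LSSW} and again in \cite{ACSS}, is to do the same for diffeomorphisms, and so to find families which are forced to have elements of positive entropy. Our main result says that, for topological entropy and $n\geq3$, every nontrivial coset of the orthogonal group is such a family.

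\begin{thm}\label{thm:main}
Let $n\geq3$ and suppose that $f\in\Diff$ is not an isometry. Then there are $U\in\OO_{n+1}(\R)$ and $c>0$ such that $Uf$, and every continuous map sufficiently $C^0$-close to $Uf$, has topological entropy at least $c$. In particular
$$
\int_{\OO_{n+1}(\R)}\htop(Uf)\,dU>0 .
$$
If $f$ preserves orientation and $n\neq4$, then $U$ can be taken in $\SO_{n+1}(\R)$.
\end{thm}

\begin{cor}\label{cor:main}
Let $n\geq3$ and let $\mu$ be an orthogonally invariant probability measure on $\Diff$ with $\log\|Df\|_\infty$ integrable. Then
$$
r_1(\mu)>0\iff\int\htop(f)\,d\mu(f)>0\iff\mu(\OO_{n+1}(\R))<1 .
$$
\end{cor}

In analytic families the comparison takes the form of an inequality.

\begin{thm}\label{thm:analytic}
Let $n\geq3$ and let $f_t\in\Diff$, $t\in[-1,1]^d$, with $f_t(x)$ real analytic in $(t,x)$. There are $c,N>0$, depending on the family, such that for all $t$
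$$
\int_{\OO_{n+1}(\R)}\htop(Uf_t)\,dU\geq c\,r_1(f_t)^N .
$$
\end{thm}

The closest earlier results that we know concern $S^2$. Ledrappier, Shub, Sim\'o and Wilkinson \cite{LSSW} study the cosets of a family of twist maps. Lakatos and Tal \cite{LT}, following Kwakkel and Tal \cite{KT}, find an element of positive topological entropy in every group of diffeomorphisms properly extending the M\"obius group. In a group one may use words of any length, whereas in Theorem \ref{thm:main} the map $f$ occurs once. No genericity, hyperbolicity or largeness is assumed of $f$.

\subsection{Motivation}
Random exponents are usually easy to prove positive, and entropy is not. Burns, Pugh, Shub and Wilkinson \cite{BPSW} proposed to pass from the first to the second in sufficiently \emph{rich} families, with orthogonal invariance as a candidate for richness. On $S^2$ the mean metric entropy is not bounded below by a fixed positive multiple of $r_1$, and for weak twists it appears to be exponentially small \cite{LSSW}. What remains is the implication from positivity to positivity, which is the stated goal of \cite{LSSW}. See \cite{Pa} for a recent account.

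Positive metric entropy has since been obtained by perturbing the map \cite{BT}, and for the standard map at large parameters \cite{OA,Sl}. Neither approach applies to an arbitrary coset, where only finitely many parameters are available and $f$ may be as close to the identity as we please.

Our results concern topological entropy. They give, by the variational principle and Ruelle's inequality, invariant measures with positive entropy and a positive exponent. They do not show that volume is such a measure. We leave that question open, together with the case $n=2$ and the case of $\SO_5(\R)$.

\subsection{Outline of paper}
Any point can be made a fixed point of some $Uf$, and the remaining freedom in $U$ moves its eigenvalues. We look for a fixed point with a Jordan block of size three and a nonzero leading quadratic coefficient. Section \ref{sec:main} reduces Theorem \ref{thm:main} to two statements: such a point produces entropy, and such a point exists.

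The first is proved in Section \ref{sec:dyn} by rescaling to the Michelson equation. This mechanism is known for generic unfoldings; see Ib\'a\~nez--Rodr\'iguez \cite{IR} and Dullin--Meiss \cite{DM}. We use Wilczak's computer assisted theorem \cite{Wi} on that equation.

The main new point is the second statement. In Section \ref{sec:alg} we find what the second derivative of $f$ must look like if the quadratic coefficient always vanishes. In Section \ref{sec:geo} we show that this is impossible where $\|Df\|$ is largest. That argument is in the spirit of Hilbert's proof of the rigidity of the sphere.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $g$ be the round metric and $\nabla$ its Levi-Civita connection. Put
$$
h=f^*g,\qquad B=h-g,\qquad \Gamma=\nabla^h-\nabla .
$$
These tensors depend only on the coset of $f$. The metric $h$ is $C^2$, and $\Gamma$ is a $C^1$ field of symmetric bilinear maps. Fix $x\in S^n$ and let $V=T_xS^n$. The derivatives at $x$ of the maps $Uf$ which fix $x$ are exactly the elements of
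$$
\cM(V)=\{M\in\GL(V):\ g(My,My)=h(y,y)\text{ for all }y\}.
$$
In normal coordinates at $x$ the stabilizer $\OO(V)$ acts linearly, and the map with derivative $M$ is
\begin{equation}\label{eq:taylor}
y\longmapsto M\big(y+\tfrac12\Gamma(y,y)\big)+O(|y|^3).
\end{equation}

We call $M\in\cM(V)$ \emph{admissible} if $1$ is an eigenvalue of algebraic multiplicity three and geometric multiplicity one, and in addition:
\begin{itemize}
\item for $n\neq4$, $\det M=1$ and no other eigenvalue has modulus one;
\item for $n=4$, the last eigenvalue is $-1$, and its eigenvector is not $g$-orthogonal to the generalized eigenspace of $1$.
\end{itemize}
If $\ker(M-I)$ is a line, there are nonzero $v\in V$ and $w\in V^*$, unique up to scale, with $Mv=v$ and $wM=w$. We then call $M$ \emph{nondegenerate} if
$$
w\big(\Gamma(v,v)\big)\neq0 .
$$

\begin{thm}\label{thm:dyn}
Suppose that $U_0f$ has a fixed point at which the derivative is admissible and nondegenerate. Then there are $U$ arbitrarily near $U_0$ such that $\htop$ has a positive lower bound on a $C^0$-neighborhood of $Uf$.
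\end{thm}

\begin{thm}\label{thm:geo}
If $n\geq3$ and $f\in\Diff$ is not an isometry, then for some $x$ the set $\cM(T_xS^n)$ has an admissible nondegenerate element.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:dyn} to the fixed point given by Theorem \ref{thm:geo}. If $n\neq4$ then $\det M=1$, so $U_0f$ and $Uf$ preserve orientation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Entropy is a Borel function, and invariance gives $\int\htop\,d\mu=\iint\htop(Uf)\,dU\,d\mu(f)$. The second equivalence follows from Theorem \ref{thm:main}.

The rest is standard; compare \cite[Section 2]{LSSW}. Replace $f_j$ by $U_jf_j$, with independent Haar distributed $U_j$. The successive normalized images of a unit tangent vector are then independent and uniform on the unit tangent bundle. By the law of large numbers,
\begin{equation}\label{eq:r1}
r_1(\mu)=\iint\log|Df\,v|\,dv\,d\mu(f).
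\end{equation}
If $|\det A|=1$, the mean of $|Av|^{-n}$ over unit vectors is $1$. By Jensen's inequality the mean of $\log|Av|$ is positive unless $A$ is an isometry.
\end{proof}

\section{Fixed points with a multiple eigenvalue}\label{sec:alg}

This section is linear algebra. Let $V$ have dimension $n\geq2$, and let $g,h$ be inner products on $V$ with the same volume element.

\begin{lem}\label{lem:unfold}
Let $M\in\GL(V)$ have the eigenvalue $1$ with geometric multiplicity one, algebraic multiplicity $k$, and spectral projection $P$. For $U\in\SO(V)$ near $I$, let $\tau_j(U)$ be the sum of the $j$th powers of the logarithms of the $k$ eigenvalues of $UM$ near $1$. Then $d\tau_2,\dots,d\tau_k$ are independent at $I$. If $P$ is not symmetric, so are $d\tau_1,\dots,d\tau_k$.
\end{lem}

\begin{proof}
Let $Z=\log(I+(M-I)P)$, which is nilpotent with $Z^{k-1}\neq0$. By the holomorphic functional calculus, $\tau_j$ is smooth and $d\tau_j(A)=j\tr(AZ^{j-1}P)$ for skew $A$. A linear relation therefore says that $c_0P+c_1Z+\dots+c_{k-1}Z^{k-1}$ is symmetric. It is then diagonalizable, so $c_1=\dots=c_{k-1}=0$, and $c_0P$ is symmetric.
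\end{proof}

Put $B=h-g$, $K=\ker B$, and $B^*=g^*-h^*$, where $g^*,h^*$ are the dual inner products. A vector $v\ne0$ is \emph{null} if $B(v,v)=0$. If $B\neq0$ then $B$ is indefinite, and there are two cases.

If $\rank B\geq3$, the polynomial $B(v,v)$ is irreducible and changes sign. Hence it divides every polynomial which vanishes at all null $v\notin K$. In particular these vectors are not covered by finitely many hyperplanes.

If $\rank B=2$, the plane $E=K^\perp$ contains two null lines, spanned by unit vectors $a,b$. The null cone is the union of the hyperplanes $\Pi_a=K+\R a$ and $\Pi_b=K+\R b$. Since $g$ and $h$ have the same area on $E$, we can choose signs so that
\begin{equation}\label{eq:ab}
\chi:=g(a,b)=-h(a,b)\in(0,1),\qquad B^*(w,w)=-\frac{4\chi}{1-\chi^2}\,w(a)w(b).
\end{equation}
We call $v\in\Pi_a$ \emph{generic} if $v\notin K\cup\R a$. Every statement about $a,b$ also holds with the two exchanged.

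For null $v$, the quotient inner products $\bar g,\bar h$ on $V/v$ again have the same volume element. Their duals are the restrictions of $g^*,h^*$ to the annihilator $\Ann(v)$. The linear form $\ell_v=B(v,\cdot)$ descends to $V/v$. We construct elements of $\cM(V)$ one dimension at a time, much as in Horn's theorem on eigenvalues and singular values \cite{Ho}.

\begin{lem}\label{lem:lift}
Let $v\notin K$ be null, and let $\bar B=\bar h-\bar g$.
\begin{enumerate}
\item Every $\bar M\in\cM(V/v)$ is induced by some $M\in\cM(V)$ with $Mv=v$. If $\ker(\bar M-I)=\R\bar v$ and $\ell_v(\bar v)\neq0$, then $\ker(M-I)=\R v$.
\item If $\rank B\geq3$, then $\bar B$ does not vanish identically on $\ker\ell_v$.
\item If $\rank B=2$ and $v\in\Pi_a$ is generic, then $\bar B$ has rank two, its two distinguished lines are spanned by the images $\bar a,\bar b$, and $\ker\ell_v=\Pi_{\bar a}$.
\end{enumerate}
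\end{lem}

\begin{proof}
Take $|v|=1$. Then
\begin{equation}\label{eq:quot}
\bar g(y,y)=g(y,y)-g(v,y)^2,\qquad\bar h(y,y)=h(y,y)-h(v,y)^2 .
\end{equation}
Identify $V/v$ with the $g$-orthogonal complement of $v$, and put $My=\bar My+\ell_v(y)v$ there. This gives (1).

By \eqref{eq:quot}, $\bar B$ and $B$ agree on $\ker\ell_v$. A quadratic form vanishing on a hyperplane has rank at most two, which gives (2).

In (3) the vectors $v,a,b$ are independent. The first two assertions follow by restricting \eqref{eq:ab} to $\Ann(v)$. Finally, $\ker\ell_v=\Pi_a/v$ is a $\bar B$-null hyperplane containing $\bar a$.
\end{proof}

Call $M$ \emph{regular} if it is unipotent with a single Jordan block. For null $v$, let $W(v)$ be the span of the fixed covectors of the regular $M\in\cM(V)$ with $Mv=v$.

\begin{lem}\label{lem:regular}
\begin{enumerate}
\item If $\rank B=2$ and $v\in\Pi_a$ is generic, then $W(v)\supset\Ann(v,\hat a)$, where $\hat a=b$ for odd $n$ and $\hat a=a$ for even $n$.
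\item If $\rank B\geq3$ and $v\notin K$ is null, then $W(v)\supset\Ann(v)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:lift}(1), $W(v)\supset W(\bar v)$ for every null $\bar v\in V/v$ with $\ell_v(\bar v)\neq0$. We prove (1) by induction on $n$, together with the following statement for rank two:
\begin{equation}\label{eq:star}
\sum_{v\in\Pi_a,\ \ell(v)\neq0}W(v)\supset\Ann(\hat a)\qquad\text{whenever }\ell\in V^*,\ \ell|_{\Pi_a}\neq0 .
\end{equation}
For $n=2$ statement (1) is empty, and lifting the identity of $V/a$ gives \eqref{eq:star}. Let $n\geq3$. By Lemma \ref{lem:lift}(3), $\ell_v$ is not zero on $\Pi_{\bar b}$. So \eqref{eq:star} for $\Pi_{\bar b}$ in dimension $n-1$ gives (1). In turn (1) gives \eqref{eq:star} in dimension $n$. Indeed the image of $\Pi_a$ in $V/\hat a$ has dimension at least two, so the planes $\spn(v,\hat a)$ intersect in $\R\hat a$.

We prove (2) by induction as well. By Lemma \ref{lem:lift}(2), $\bar B\neq0$. If $\bar B$ has rank two, the same lemma shows that $\ell_v$ is nonzero on both $\Pi_{\bar a}$ and $\Pi_{\bar b}$. Then \eqref{eq:star} gives $W(v)\supset\Ann(\bar a)+\Ann(\bar b)=(V/v)^*$. If $\rank\bar B\geq3$, apply the inductive hypothesis to two independent null vectors outside $\ker\bar B\cup\ker\ell_v$.
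\end{proof}

We say that $h$ is \emph{exceptional} if $n=4$ and its eigenvalues relative to $g$ are $s,s,s^{-1},s^{-1}$ with $s>1$. We then write $y=y_++y_-$ for the decomposition into the two eigenspaces $E_+,E_-$.

\begin{lem}\label{lem:types}
Let $n\geq3$, $B\neq0$, and let $\Gamma:V\times V\to V$ be symmetric and bilinear. Suppose that no admissible $M\in\cM(V)$ is nondegenerate.
\begin{enumerate}
\item[(A)] If $\rank B\geq3$ and $h$ is not exceptional, there are $\xi\in V$ and $\alpha\in V^*$ with
$$\Gamma(y,y)=B(y,y)\xi+2\alpha(y)y .$$
\item[(B)] If $h$ is exceptional, there are $\xi\in V$ and $\alpha^\pm\in V^*$ with
$$\Gamma(y,y)=B(y,y)\xi+2\alpha^+(y)y_++2\alpha^-(y)y_- .$$
\item[(C)] If $\rank B=2$, then
$$\Gamma(v,v)\wedge v\wedge a'=0\quad(v\in\Pi_a),\qquad\Gamma(v,v)\wedge v\wedge b'=0\quad(v\in\Pi_b).$$
Here $(a',b')=(b,a)$ if $n$ is odd or $n=4$, and $(a',b')=(a,b)$ otherwise.
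\end{enumerate}
\end{lem}

\begin{proof}
To obtain (A) it is enough that $B(v,v)$ divide $\Gamma(v,v)\wedge v$. In that case the quotient $L(v)$ is linear and $L(v)\wedge v=0$. The Koszul complex is exact in degrees less than $n$, so $L(v)=\xi\wedge v$. A second use of exactness gives $\Gamma(v,v)-B(v,v)\xi=2\alpha(v)v$.

\emph{The case $n\neq4$.} We claim that no regular $M$ is nondegenerate. For $n=3$, regular elements are admissible. For $n\geq5$ use Lemma \ref{lem:unfold} with $k=n$, noting that $\tau_1=0$. It gives $U\to I$ such that the logarithms of the eigenvalues of $UM$ are $0,0,0$ and $n-3$ nonzero real numbers with sum zero. For $U$ near $I$ the rank of $UM-I$ is $n-1$. So $UM$ is admissible, and its fixed vector and covector converge to those of $M$. This proves the claim. Now (A) follows from Lemma \ref{lem:regular}(2), and (C) from Lemma \ref{lem:regular}(1) and continuity.

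\emph{The case $n=4$.} Choose null vectors $v\in V$ and $\bar v\in V/v$ with $\ell_v(\bar v)\neq0$, and let $V_2=(V/v)/\bar v$. Choose $M_2\in\cM(V_2)$ with eigenvalues $1,-1$, such that $\ell_{\bar v}$ does not vanish on its fixed vector. Let $w,\eta$ be its eigencovectors for $1,-1$.

Lifting $M_2$ twice gives $M\in\cM(V)$ with the required Jordan form, fixed vector $v$ and fixed covector $w$. If the two generalized eigenspaces of $M$ were orthogonal, then $\eta$ would be dual to a vector of $K$, and so would lie in $\ker B^*$. Thus $w(\Gamma(v,v))=0$ provided $\eta\notin\ker B^*$.

If the two inner products on $V_2$ differ, this proviso holds, since $B^*$ is nondegenerate on $V_2^*$. In that case \eqref{eq:ab} shows that $\cM(V_2)$ contains the two maps which fix one null line and reverse the other.

In case (A), suppose first that $v\notin K$ is null and $\rank\bar B=3$. By Lemma \ref{lem:lift}(2) applied to $\bar v$, the inner products on $V_2$ differ and $\ell_{\bar v}$ vanishes on neither null line. Both choices of $M_2$ are allowed, and their covectors $w$ span $V_2^*$. Using two independent $\bar v$ we get $\Gamma(v,v)\wedge v=0$. Now take an orthonormal eigenbasis of $h$ with eigenvalues $s_i$. The form $B^*|_{\Ann(v)}$ is degenerate exactly when
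$$
Q(v)=\sum_iv_i^2\prod_{j\neq i}(1-s_j^{-1})
$$
vanishes. Hence $B(v,v)$ divides $Q(v)\,\Gamma(v,v)\wedge v$. If $\rank B=3$ then $Q$ has rank one. If $\rank B=4$, then $Q$ is proportional to $B$ only if $s_i+s_i^{-1}$ is independent of $i$, which is the exceptional case. So $B$ does not divide $Q$, and (A) follows.

In case (C), take $v\in\Pi_a$ generic and $\bar v=\bar b$. By \eqref{eq:ab} the inner products on $V_2$ agree, so $M_2$ can be any orthogonal reflection. For all but finitely many reflections the condition on $\ell_{\bar v}$ holds and $\eta(a)\neq0$, so that $\eta\notin\ker B^*$. The resulting $w$ span $\Ann(v,b)$, which gives (C).

In case (B), let $v$ be null. The form $\bar B$ has rank two, with kernel $\spn(v_+,v_-)/v$. Let $\bar a,\bar b$ be its distinguished vectors. By Lemma \ref{lem:lift}(2) we can take $\bar v$ generic in $\Pi_{\bar a}$. By Lemma \ref{lem:lift}(3) we can let $M_2$ fix the image of $\bar b$ and reverse that of $\bar a$. Then $\ker w=\Pi_{\bar a}$ in $V/v$. Doing the same with $\Pi_{\bar b}$, we obtain
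$$
\Gamma(v,v)\in\spn(v_+,v_-)\qquad\text{whenever }|v_-|^2=s|v_+|^2 .
$$
Let $\Gamma_+$ be the $E_+$-component of $\Gamma$. Changing the sign of $v_-$ shows that $\Gamma_+(v_+,v_-)$ and $\Gamma_+(v_+,v_+)+\Gamma_+(v_-,v_-)$ are both parallel to $v_+$. The first fact gives $\Gamma_+(v_+,v_-)=\alpha^+(v_-)v_+$. As the direction of $v_+$ is arbitrary, the second shows that $\Gamma_+(v_-,v_-)$ depends only on $|v_-|$. So it equals $B(v_-,v_-)\xi_+$ for some $\xi_+\in E_+$. Then $\Gamma_+(v_+,v_+)-B(v_+,v_+)\xi_+$ is parallel to $v_+$, and so has the form $2\alpha^+(v_+)v_+$. The $E_-$-component is treated in the same way.
\end{proof}

\section{Proof of Theorems \ref{thm:dyn} and \ref{thm:analytic}}\label{sec:dyn}

\subsection{The limiting flow}
By a \emph{horseshoe} of a vector field on $\R^3$ we mean a compact hyperbolic invariant set, without equilibria, on which the flow has positive topological entropy. Having a horseshoe is a $C^1$-open property.

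Shilnikov's theorem \cite{Sh} gives a horseshoe whenever a smooth field has an orbit homoclinic to an equilibrium with eigenvalues $\lambda$ and $\lambda'\pm i\omega$, where $\omega\neq0$, $\lambda\lambda'<0$ and $|\lambda'|<|\lambda|$. Wilczak \cite{Wi} proved that, for some $c>0$, the Michelson equation
$$
y'''+y'+\tfrac12y^2=c^2
$$
has orbits homoclinic to its equilibria $y=\pm\sqrt2c$. There the characteristic polynomials are $s^3+s\pm\sqrt2c$. Each has exactly one real root $\lambda\neq0$, and $\lambda'=-\lambda/2$. So the equation has a horseshoe.

The substitution $y=\sqrt2c-2u$ turns it into $p(d/dt)u=u^2$, with $p(s)=s^3+s+\sqrt2c$. Fix $\kappa\in(0,1)$ so small that $p(d/dt-\kappa)u=u^2$ still has a horseshoe. Let $s^3+a_1s^2+a_2s+a_3$ be $p(s)$ if $n\neq4$ and $p(s-\kappa)$ if $n=4$, and call its roots $\omega_1,\omega_2,\omega_3$. Then the flow $\phi_t$ of
$$
X(z_0,z_1,z_2)=(z_1,\ z_2,\ z_0^2-a_3z_0-a_2z_1-a_1z_2)
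$$
has a horseshoe $\Lambda$.

\subsection{Persistence of entropy}
Write $\R^n=\R^3\times\R^{d_s}\times\R^{d_u}$, with the maximum of the three Euclidean norms. Let $\cD$ be the product of a closed ball containing $\Lambda$ in its interior and the two closed unit balls. The next lemma is a $C^0$ version of the familiar shadowing argument for hyperbolic flows; compare \cite{SY}.

\begin{lem}\label{lem:shadow}
There are $\delta,c_0>0$ with the following property. Let $0<\eps\leq\delta$, and let $L=L_s\oplus L_u$ be linear with $\|L_s\|,\|L_u^{-1}\|\leq1-\kappa\eps$. Suppose that a continuous map $F:S^n\to S^n$ is given on $\cD$, in some chart, by
\begin{equation}\label{eq:model}
F(z,\zeta)=(z+\eps X(z),L\zeta)+\mathcal E(z,\zeta),\qquad|\mathcal E|\leq\delta\eps .
\end{equation}
Then $\htop(F)\geq c_0\eps$.
\end{lem}

\begin{proof}
Choose $T\geq2$ so that, for $t\geq T-1$, the map $D\phi_t$ contracts the stable line and expands the unstable line of $\Lambda$ by a factor at least $2$. Put $m=\lfloor T/\eps\rfloor$. We will choose a small $\rho>0$, and then $\delta\leq\kappa$ much smaller than $\rho$.

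\emph{Shadowing.} Fix $y\in\Lambda$, an integer $J$, and continuous unit stable and unstable vectors $e^s(t),e^u(t)$ along $\phi_ty$. Our unknowns are numbers $\sigma_j,\upsilon_j$ $(0\leq j\leq J)$ and $\theta_j$ $(0\leq j<J)$ in $[-\rho,\rho]$, and vectors $\mathcal E_i=(\mathcal E_i',\mathcal E_i'')\in\R^3\times\R^{n-3}$ $(0\leq i<mJ)$ of norm at most $\delta\eps$. Put
$$
t_0=0,\qquad t_{j+1}=t_j+T+\theta_j,\qquad q_j=\phi_{t_j}y+\sigma_je^s(t_j)+\upsilon_je^u(t_j).
$$
Solve $\zeta_{i+1}=L\zeta_i+\mathcal E_i''$ with zero stable component at $i=0$ and zero unstable component at $i=mJ$. Then $|\zeta_i|\leq\delta/\kappa\leq1$.

For each $j<J$, start at $z_{jm}=q_j$ and apply $m$ steps of the recursion $z\mapsto z+\eps X(z)+\mathcal E_i'$. This defines $z_i$ for $jm\leq i<(j+1)m$, and an endpoint $q_j^+$. By the error estimate for Euler's method, these points are within $O(\delta)$ of the orbit of $q_j$. In particular $(z_i,\zeta_i)\in\cD$. Taylor's formula gives, in the frame at $\phi_{t_{j+1}}y$,
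$$
q_j^+=\phi_{t_{j+1}}y+(r_j^0-\theta_j)X+(\lambda_j^s\sigma_j+r_j^s)e^s+(\lambda_j^u\upsilon_j+r_j^u)e^u .
$$
Here $\lambda_j^s,\lambda_j^u$ are the multipliers of $D\phi_{T+\theta_j}$, so $|\lambda_j^s|\leq\frac12$ and $|\lambda_j^u|\geq2$. The remainders are continuous in the unknowns, and are $O(\rho^2+\delta)$ uniformly in $y$ and $J$. We may assume that they are at most $\rho/2$ in modulus. The assignment
\begin{gather*}
\theta_j\leftarrow r_j^0,\qquad\sigma_{j+1}\leftarrow\lambda_j^s\sigma_j+r_j^s,\qquad\upsilon_j\leftarrow(\upsilon_{j+1}-r_j^u)/\lambda_j^u,\\
\sigma_0\leftarrow0,\qquad\upsilon_J\leftarrow0,\qquad\mathcal E_i\leftarrow\mathcal E(z_i,\zeta_i)
\end{gather*}
is then a continuous self-map of a compact convex set. By Brouwer's theorem it has a fixed point. There $q_j^+=q_{j+1}$, so $(z_i,\zeta_i)_{i<mJ}$ is an orbit segment of $F$. Choose one such segment for each $y$.

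\emph{Counting.} As $\Lambda$ has positive entropy, there are $\eta_0,\gamma>0$ and arbitrarily large $J$ for which $\Lambda$ contains at least $e^{2\gamma J}$ points whose orbits are pairwise more than $\eta_0$ apart at some time in $[0,J]$. Choose $\eta>0$ so that, for $y,y'\in\Lambda$ and $|s|\leq3\eta$,
$$
|y-\phi_sy'|\leq5\eta\quad\Longrightarrow\quad|\phi_ty-\phi_ty'|\leq\eta_0\quad(0\leq t\leq T+1).
$$
Choose an integer $k$ with $3^{1/k}\leq e^\gamma$, and require $\rho\leq\eta/k$.

The integers $\lfloor(t_{lk}-lkT)/\eta\rfloor$, $0\leq l\leq J/k$, start at $0$ and change by at most one at each step. There are at most $e^{\gamma J}$ such sequences, so at least $e^{\gamma J}$ of our points give the same one. For two of these points $y,y'$ we have $|t_j-t_j'|\leq3\eta$ for all $j$.

If $|q_j-q_j'|\leq\rho$ for all $j<J$, then $|\phi_{t_j}y-\phi_{t_j'}y'|\leq5\rho$ for these $j$. The orbits of $y,y'$ would then stay $\eta_0$-close on $[0,t_J]\supset[0,J]$, which is false. So $F$ has at least $e^{\gamma J}$ orbit segments of length $mJ$ which are $\rho$-separated in the chart. Hence $\htop(F)\geq\gamma/m\geq\gamma\eps/T$.
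\end{proof}

\subsection{Rescaling}

\begin{proof}[Proof of Theorem \ref{thm:dyn}]
Let $M$ be the derivative at the fixed point. We first find $U_\eps\to I$ in $\SO(V)$ such that the three eigenvalues of $M_\eps=U_\eps M$ near $1$ are $1+\eps\omega_i+o(\eps)$.

If $n\neq4$, Lemma \ref{lem:unfold} lets us solve $\tau_j(U_\eps)=\eps^j\sum\omega_i^j$ for $j=2,3$, with $U_\eps=I+O(\eps^2)$. Then $\tau_1(U_\eps)=O(\eps^2)$, and $\sum\omega_i=0$, so the eigenvalues are as required. If $n=4$, we can solve the same equations for $j=1,2,3$. The fourth eigenvalue is then $-e^{-3\kappa\eps}$.

Let $P_\eps$ be the spectral projection for the three eigenvalues near $1$. Choose coordinates on $\ker P_\eps$ which converge as $\eps\to0$, and which are adapted to the hyperbolic splitting if $n\geq5$. In these, $M_\eps|_{\ker P_\eps}$ is a map $L$ as in Lemma \ref{lem:shadow}, for small $\eps$. Let $y'$ be the coordinates of $(I-P_\eps)y$. Take $\ell\in V^*$ with $\ell(v)=1$, and put
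$$
y_j=\ell\big((M_\eps-I)^jP_\eps y\big),\qquad j=0,1,2 .
$$
Since $M$ has a single block for the eigenvalue $1$, the functions $(y_0,y_1,y_2,y')$ converge to linear coordinates in which $v=(1,0,0,0)$. The limit of $y_2$ is a fixed covector, which we take as $w$. By the Cayley--Hamilton theorem, $M_\eps-I$ acts on the first three coordinates by
$$
(y_0,y_1,y_2)\longmapsto\big(y_1,\ y_2,\ -\eps^3a_3^\eps y_0-\eps^2a_2^\eps y_1-\eps a_1^\eps y_2\big),\qquad a_i^\eps\to a_i .
$$

Let $q=\frac12w(\Gamma(v,v))\neq0$, and rescale by
$$
y_j=\eps^{3+j}z_j/q,\qquad y'=\eps^4\zeta .
$$
On $\cD$ we have $y=\eps^3z_0v/q+o(\eps^3)$. So the nonlinear part of \eqref{eq:taylor} for $M_\eps$ is
$$
\frac{\eps^6z_0^2}{2q^2}\,M\Gamma(v,v)+o(\eps^6).
$$
It contributes $\eps z_0^2+o(\eps)$ to $z_2$, and $O(\eps^2)$ to $z_0$, $z_1$ and $\zeta$. Thus $U_\eps U_0f$ has the form \eqref{eq:model} with $|\mathcal E|<\delta\eps/2$, once $\eps$ is small. For such a fixed $\eps$, Lemma \ref{lem:shadow} applies to this map and to all maps sufficiently $C^0$-close to it.
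\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
Let $\varrho(t)$ be the supremum of $0$ and of those $\varrho>0$ for which there are $U$, $x$, $\eps\in[\varrho,\delta]$, a map $L$ as in Lemma \ref{lem:shadow}, and a linear isomorphism $A:\R^n\to T_xS^n$, such that:
\begin{itemize}
\item $\|A^{-1}\|\leq1/\varrho$, and $A\cD$ lies in the open unit ball;
\item $Uf_t$ maps $\exp_x(A\cD)$ into the open unit ball about $x$;
\item in the chart $\exp_x\circ A$, the map $Uf_t$ has the form \eqref{eq:model} with $|\mathcal E|<\delta\eps/2$.
\end{itemize}
These conditions are open in $t$, so $\varrho$ is lower semicontinuous. By Theorem \ref{thm:geo} and the preceding proof, $\varrho(t)>0$ unless $f_t$ is an isometry. Moving $U$ by at most a small constant times $\varrho^2$ changes $\mathcal E$ by less than $\delta\eps/2$. So Lemma \ref{lem:shadow} gives
$$
\int\htop(Uf_t)\,dU\geq c\,\varrho(t)^{1+n(n+1)} .
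$$

Put $\Delta(t)=\|f_t^*g-g\|_\infty$. By \eqref{eq:r1}, $r_1(f_t)\leq\Delta(t)$. The function $r\mapsto\min\{\varrho(t):\Delta(t)\geq r\}$ is positive and nondecreasing on $(0,\max\Delta]$. It is defined by a first order formula involving analytic functions on compact sets, so it is globally subanalytic. A positive globally subanalytic function is asymptotic at $0$ to a positive multiple of a power \cite{vdDM}. Hence $\varrho\geq c'\Delta^{N'}$ for some $c',N'>0$, and the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{thm:geo}}\label{sec:geo}

Suppose that $f$ is not an isometry and that no admissible element is nondegenerate. Then Lemma \ref{lem:types} applies wherever $B\neq0$.

Since $\nabla^hh=0$ and the two volume forms agree,
\begin{equation}\label{eq:metric}
(\nabla_XB)(Y,Z)=h(\Gamma(X,Y),Z)+h(Y,\Gamma(X,Z)),\qquad\tr\Gamma(X,\cdot)=0 .
\end{equation}
Both metrics have constant curvature one. Subtracting their curvature tensors gives
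\begin{multline}\label{eq:curv}
(\nabla_X\Gamma)(Y,Z)-(\nabla_Y\Gamma)(X,Z)+\Gamma(X,\Gamma(Y,Z))-\Gamma(Y,\Gamma(X,Z))\\
=B(Y,Z)X-B(X,Z)Y .
\end{multline}

Let $x_0$ be any point where the largest eigenvalue $s$ of $h$ attains its maximum, which exceeds $1$. Let $e_+,e_-$ be unit eigenvectors at $x_0$ for the largest and smallest eigenvalues. Put $\beta_\pm=B(e_\pm,e_\pm)$, so that $\beta_+>0>\beta_-$. Along a geodesic from $x_0$ with velocity $u$, let $e$ be a parallel field with $e(0)\in\R e_+$. Then $\psi=h(e,e)$ has a maximum at $0$, so
\begin{equation}\label{eq:max}
\psi'=2h(\Gamma(u,e),e),\qquad\psi'(0)=0,\qquad\psi''(0)\leq0 .
\end{equation}

The set $\Omega$ of points of type (A) is open. If $x_0\notin\overline\Omega$, then by continuity of the eigenvalues either all points near $x_0$ are of type (B), or all are of type (C). We exclude the three possibilities in turn.

\subsection{Rank at least three}
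Suppose $x_0\in\overline\Omega$. The map $(\xi,\alpha)\mapsto\Gamma$ in (A) is injective wherever $B\neq0$, so its image is a $C^2$ subbundle near $x_0$. The component of $\Gamma$ orthogonal to this subbundle is $C^1$ and vanishes on $\Omega$. Hence there are $C^1$ fields $\xi,\alpha$ such that
$$
\Gamma(X,Y)=B(X,Y)\xi+\alpha(X)Y+\alpha(Y)X,\qquad B(\xi,\cdot)=-(n+1)\alpha
$$
hold at $x_0$ together with their first derivatives. The second identity is the trace of the first.

The condition $\psi'(0)=0$ reads $\alpha(u)=n\,\alpha(e_+)g(u,e_+)$ for every $u$. So at $x_0$ we have $\alpha=0$ and $\xi\in K$. In particular $\xi\perp e_\pm$ and $\Gamma(\cdot,\xi)=0$, and the quadratic terms in \eqref{eq:curv} vanish there.

For $i=\pm$ put $A_i=(\nabla_{e_i}\alpha)(e_i)/\beta_i$ and $D_i=g(\nabla_{e_i}\xi,e_i)$, and let $j=-i$. The $e_i$-component of \eqref{eq:curv}, with $X=e_i$ and $Y=Z=e_j$, gives
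$$
D_i-A_j=1 .
$$
By \eqref{eq:metric}, $(\nabla_{e_i}B)(\xi,e_i)=\beta_i|\xi|^2$. Differentiating the trace identity therefore gives
$$
|\xi|^2+D_i=-(n+1)A_i .
$$
These four equations imply $A_+=A_-=-(1+|\xi|^2)/(n+2)<0$.

Now take $u(0)=e_-$ and $e(0)=e_+$. To first order,
$$
\tfrac12\psi'=B(u,e)h(\xi,e)+\alpha(u)h(e,e)+\alpha(e)h(u,e).
$$
The first and last terms are products of two factors which vanish at $0$. So $\psi''(0)=2s\beta_-A_->0$, contradicting \eqref{eq:max}.

\subsection{The exceptional spectrum}
Suppose that all points near $x_0$ are of type (B). The function $\sigma=\frac12\log s$ is $C^2$ there. For every unit $e\in E_+$, \eqref{eq:metric} gives
$$
d\sigma(X)=g(\Gamma(X,e),e)=\alpha^+(X)+g(X,e)\big(B(\xi,e)+\alpha^+(e)\big).
$$
Taking first $e\perp X$ and then $X=e$, and arguing likewise on $E_-$, we find
$$
\alpha^\pm=\pm d\sigma,\qquad B(\xi,\cdot)=\mp d\sigma\ \text{ on }E_\pm .
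$$
Thus $\Gamma$ is linear in $d\sigma$, and vanishes at $x_0$. Put
$$
H=\nabla^2\sigma(e_+,e_+)/\beta_++\nabla^2\sigma(e_-,e_-)/\beta_- .
$$
The $e_+$-component of \eqref{eq:curv}, with $X=e_+$ and $Y=Z=e_-$, is $-\beta_-H=\beta_-$. The $e_-$-component, with $X=e_-$ and $Y=Z=e_+$, is $\beta_+H=\beta_+$. So $H=-1$ and $H=1$, a contradiction.

\subsection{Rank two}
We now know that \emph{every} maximum point of $s$ lies in the interior $\Omega_2$ of the set where $\rank B=2$. On $\Omega_2$ the bundles $K$ and $E$ are $C^2$.

Let $k\in K$. Then $(\nabla_XB)(k,k)=0$, so $g(\Gamma(X,k),k)=0$ for all $X$. By (C), $\Gamma(k,k)\in\spn(k,a)\cap\spn(k,b)=\R k$. Hence $\Gamma(K,K)=0$.

Next put $v=k+ta$ in (C), with $k\neq0$. The coefficient of $t$ gives $\Gamma(a,k)\in\spn(k,a')$, and so $\Gamma(a,k)\in\R a'$. The other coefficients give
$$
\Gamma(a,a)\wedge k\wedge a'=0,\qquad\Gamma(a,a)\wedge a\wedge a'=0 .
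$$
Either $a'=b$ or $\dim K\geq2$, and in both cases $\Gamma(a,a)\in\R a'$. The same holds for $b$. So $G_k=\Gamma(k,\cdot)|_E$ is an endomorphism of $E$ with
\begin{equation}\label{eq:G}
G_ka\in\R a',\qquad G_kb\in\R b',\qquad\tr G_k=0 .
\end{equation}
The quadratic form $g(\Gamma(Y,Y),k)$ on $E$ vanishes at $a$ and $b$. It therefore equals $\nu(k)B(Y,Y)$ for a scalar $\nu(k)$.

Let $k$ be a section of $K$ and $Z\in E$. Differentiating $B(k,\cdot)=0$ and using \eqref{eq:metric},
$$
B(\nabla_Xk,Z)=-h(\Gamma(X,k),Z)-g(k,\Gamma(X,Z)).
$$
For $X\in K$ the right side vanishes, so $K$ is tangent to a totally geodesic foliation. For $Y\in E$, let $S_kY$ be the $E$-component of $\nabla_Yk$. Then
\begin{equation}\label{eq:S}
B(S_kY,Z)=-h(G_kY,Z)-\nu(k)B(Y,Z).
\end{equation}
Along a unit speed geodesic in a leaf, with velocity $k$, the bundle $E$ is parallel, and $S=S_k$ and $G=G_k$ satisfy
\begin{equation}\label{eq:riccati}
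S'=-S^2-I,\qquad G'=-2GS-G^2 .
\end{equation}
The first is the Riccati equation of a totally geodesic foliation in curvature one; see \cite{Fe}. The second is \eqref{eq:curv} with $X=Z=k$, because $(\nabla_Y\Gamma)(k,k)=-2\Gamma(\nabla_Yk,k)=-2GSY$.

\begin{lem}\label{lem:G}
At $x_0$ there is a unit vector $k\in K$ with $G_k=0$.
\end{lem}

\begin{proof}
If $(a',b')=(a,b)$, then by \eqref{eq:G} the linear map $k\mapsto G_k$ has rank at most one, while $\dim K\geq2$.

Otherwise $G_ka=\lambda b$ and $G_kb=\lambda'a$. By \eqref{eq:ab}, the vectors $e=a-b$ and $e'=a+b$ are multiples of $e_+$ and $e_-$. By \eqref{eq:max},
$$
0=h(G_ke,e)=-(1+\chi)(\lambda+\lambda').
$$
So again $k\mapsto G_k$ has rank at most one, which suffices if $n\geq4$.

For $n=3$ we use the second derivative. We have $Ge=\lambda e'$ and $Ge'=-\lambda e$. By \eqref{eq:S}, $Se=\lambda\vartheta e'-\nu(k)e$, where $\vartheta=-h(e',e')/B(e',e')>0$. In the direction $k$, equations \eqref{eq:metric} and \eqref{eq:riccati} give
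\begin{align*}
\psi''(0)&=2h(G'e,e)+2h(G^2e,e)+2h(Ge,Ge)\\
&=-4h(GSe,e)+2h(Ge,Ge)=\lambda^2\big(4\vartheta\,h(e,e)+2h(e',e')\big).
\end{align*}
Now \eqref{eq:max} forces $\lambda=0$.
\end{proof}

Follow the great circle which leaves $x_0$ in the direction $k$ of Lemma \ref{lem:G}. As long as it stays in $\Omega_2$ it is tangent to $K$, and $G=0$ by uniqueness of solutions of \eqref{eq:riccati}. Then $h$ is parallel along it by \eqref{eq:metric}, so it consists of maximum points of $s$. These form a compact subset of $\Omega_2$, so the circle never leaves $\Omega_2$.

By \eqref{eq:S}, $S$ is a scalar along the circle. We obtain a real solution of $S'=-S^2-1$ defined for all time, and there is none. This proves Theorem \ref{thm:geo}.\qed

\subsection{Examples}
We end with one coset where the fixed point can be seen directly, and with the role of the hypotheses.

\subsubsection*{Twists of $S^3$}
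On $S^3\subset\C\times\R^2$ let
$$
f_t(re^{i\theta},p,q)=(re^{i(\theta+tp)},p,q),\qquad t\neq0 .
$$
This is the analogue of the zero entropy twist studied in \cite{LSSW}. At a point with $q=0$ and $pr\neq0$, the form $B$ has rank two, with $K=\R\partial_q$, $a=\pm r^{-1}\partial_\theta$ and $\Pi_a=\ker dp$. Unit speed geodesics satisfy $p''=-p$, and $f_t$ is linear in $(\theta,p,q)$. It follows that $\Gamma(v,v)=-tp\,\partial_\theta$ for unit $v\in\Pi_a$.

For generic $v$ this vector is not in $\spn(v,b)$. So Lemma \ref{lem:regular}(1) gives an admissible nondegenerate fixed point. By \eqref{eq:r1}, $r_1(f_t)$ is analytic in $t$, and it is positive for $t\neq0$. Theorem \ref{thm:analytic} then bounds the mean topological entropy below by a power of $|t|$ as $t\to0$.

\subsubsection*{The hypotheses}
Preservation of volume cannot be dropped: the coset of a M\"obius transformation consists of M\"obius transformations, which have zero entropy. Curvature is essential to Theorem \ref{thm:geo}, since an affine map of a flat space has $\Gamma=0$. For $n=2$ the corresponding rescaling leads to a planar vector field, which has no horseshoe, so that case needs a different idea.

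\end{document}
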